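\documentclass[11pt]{article}

\usepackage[margin=3cm,a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{mathpazo}
\usepackage{microtype}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\Q}{\mathbb Q}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\opD}{opD}

\title{A short construction of linear orders in NIP structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Simon's theorem that an unstable NIP theory has an infinite $\bigvee$-definable linear quasi-order over a finite set, and that a type of op-dimension at least $\mu$ has an extension carrying $\mu$ independent such orders. The proof uses only compactness, Ramsey's theorem and the basic characterizations of NIP.
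\end{abstract}

\section{Introduction}

A theory is \emph{NIP} when none of its formulas shatters arbitrarily large finite sets. Such a theory may be unstable, and in the familiar examples, such as real closed fields or algebraically closed valued fields, the instability comes from a linear order.

Shelah \cite{Sh71} showed that an unstable NIP theory defines a partial order with infinite chains, and it has long been asked whether it must interpret an infinite linear order. Simon \cite{Sim18} proved that the answer is positive if the order is allowed to be $\bigvee$-definable, and hence positive outright for $\omega$-categorical theories. He also obtained as many independent orders on a type as its op-dimension, in the sense of Guingona and Hill \cite{GH}. We give a new proof of these results. Our Theorems \ref{th:finite}, \ref{th:omega} and \ref{th:main} are, respectively, Theorems 5.12, 5.13 and 5.8 of \cite{Sim18}. A separate argument was known for $\omega$-categorical structures with few finite substructures \cite[Theorem 6.2]{few}.

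\smallskip
Simon starts from a maximal family of mutually indiscernible sequences, all cut by one tuple. He develops a theory of \emph{mutually stable} sequences, based on the finite-cofinite theorem of \cite{distal}. With it he bounds the size of certain antichains by permuting their elements, and he then removes the remaining incomparable pairs by naming parameters. We keep the maximal family, but need none of the later steps.

What replaces them is Proposition \ref{prop:grid}, a version of Shelah's theorem for arrays of any dimension. It lets us run a chain of a definable partial order $\prec$ alongside each sequence of the family. If a tuple were incomparable with a long stretch of this chain, it would cut the sequence in two places, and splitting the sequence between them would enlarge the family. It follows that our candidate for a strict linear order is contained in $\prec$. In particular it is asymmetric, and asymmetry is the only axiom that does not come for free.

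\smallskip
Several ingredients are borrowed. The use of a maximal family, the definition of the orders, and the arguments for density and for the finite base come from \cite{Sim18}. Patterns are the IRD-patterns of \cite{Sh:c}, whose link with op-dimension is in \cite{GH}, as is the use of indiscernibles indexed by several orders. In Proposition \ref{prop:grid}, naming parameters until the instances of a formula become nested is Shelah's idea, and the drop in VC-dimension is the induction step of the Sauer--Shelah lemma. Chernikov and Jiang \cite[Proposition 10.13]{CJ} also adapt Shelah's argument to several orders at once, with a different conclusion. Lemma \ref{lem:merge}, which is needed only for independence, stands in for the finite-cofinite theorem. Its proof is a maximal alternation argument of the kind used for eventual types in \cite[Chapter 2]{guide}.

\section{Preliminaries}

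We work in a monster model of a complete $L$-theory $T$. Parameter sets and tuples are small, and $a\equiv_C b$ means $\tp(a/C)=\tp(b/C)$. Concatenation of sequences is written $I+J$.

\medskip\noindent
\underline{\textbf{Assumption}}: $T$ is NIP.

\medskip
We use this in two standard forms \cite[Chapter 2]{guide}. For each formula $\phi(x;y)$, and for either of its two variables, there is a finite bound on the size of a shattered set. There is also a finite bound on the number of times an instance of $\phi$ changes truth value along an indiscernible sequence.

A relation is \emph{$\bigvee$-definable} over $C$ if its complement is type-definable over $C$. A \emph{linear quasi-order} is a reflexive, transitive and total relation. A relation $<$ is \emph{cotransitive} if $c<c'$ implies that $c<d$ or $d<c'$, for every $d$. If $<$ is cotransitive and asymmetric, then $\neg(y<x)$ defines a linear quasi-order $x\leq y$ whose strict part is $<$.

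\subsection{Indiscernible sequences}

Consider a family of sequences $(I_\alpha)_{\alpha<\lambda}$. The \emph{shape} of a finite tuple of terms records the sequence from which each entry is taken, and the relative order of the entries taken from the same sequence. The family is \emph{mutually indiscernible} over $C$ if tuples of the same shape have the same type over $C$. We recall the usual consequence of Ramsey's theorem and compactness (see \cite[Chapter 4]{guide}).

\begin{fact}
For any infinite sequences $(I_\alpha)_{\alpha<\lambda}$ and any set $C$, there are sequences $(I'_\alpha)_{\alpha<\lambda}$, indexed by $\Q$ and mutually indiscernible over $C$, with the following property. A formula over $C$ which holds of all tuples of some shape from $(I_\alpha)$ holds of the tuples of that shape from $(I'_\alpha)$.
\end{fact}

We say that $(I'_\alpha)$ is \emph{extracted} from $(I_\alpha)$ over $C$.

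\subsection{Grids}

A \emph{grid} is a family $(a_g:g\in\Q^\lambda)$ of tuples of the same sort. The \emph{shape} of a tuple of points $(g_1,\ldots,g_n)$ of $\Q^\lambda$ records, for each $\beta<\lambda$, the relative order of $g_1(\beta),\ldots,g_n(\beta)$, including equalities. A \emph{box} is a product $D=\prod_{\beta<\lambda}D_\beta$ of non-empty open intervals of $\Q$, possibly unbounded. We say that $D$ is \emph{indiscernible over $C$} if, for $g_1,\ldots,g_n\in D$, the type of $(a_{g_1},\ldots,a_{g_n})$ over $C$ depends only on the shape of $(g_1,\ldots,g_n)$. The grid is \emph{indiscernible} if $\Q^\lambda$ is indiscernible over $\emptyset$.

Every $D_\beta$ is isomorphic to $\Q$. So in an indiscernible grid, any subfamily $(a_g:g\in D)$ is carried onto the whole grid by an automorphism of the monster model which respects the order in each coordinate.

We will need the product form of Ramsey's theorem \cite[Section 5.1]{GRS}.

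\begin{fact}\label{fact:ramsey}
Colour the tuples $(S_1,\ldots,S_k)$, where $S_i\subseteq\omega$ has a fixed finite size $m_i$, with finitely many colours. For every $n$ there are sets $H_1,\ldots,H_k\subseteq\omega$ of size $n$ such that all tuples with $S_i\subseteq H_i$ for each $i$ have the same colour.
\end{fact}

\section{Op-dimension and patterns}

Let $p(x)$ be a partial type over $A$. As in \cite{Sim18}, we write $\opD(p)\geq\mu$ if there are $c\models p$, sequences $(I_\alpha)_{\alpha<\mu}$ mutually indiscernible over $A$, and formulas $\phi_\alpha(x;y_\alpha)\in L(A)$ such that $\phi_\alpha(c;y_\alpha)$ holds of infinitely many terms of $I_\alpha$ and fails for infinitely many.

\begin{definition}
A list $(\phi_\alpha(x;y_\alpha))_{\alpha<\lambda}$ of $L$-formulas is a \emph{pattern} in $p$ if there are a grid $(a_g:g\in\Q^\lambda)$ of realizations of $p$ and tuples $b_{\alpha,t}$, for $\alpha<\lambda$ and $t\in\Q$, such that:

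$\bullet$ $\models\phi_\alpha(a_g;b_{\alpha,t})$ whenever $t<g(\alpha)$;

$\bullet$ $\models\neg\phi_\alpha(a_g;b_{\alpha,t})$ whenever $t>g(\alpha)$.

\noindent
A pattern is \emph{maximal} if appending a formula to it never gives a pattern.
\end{definition}

Formulas with parameters are treated as $L$-formulas by moving the parameters into the $b_{\alpha,t}$. Say that a formula $\psi(y)$ \emph{drops} on a sequence $I$ if, for every $n$, there are $n$ terms of $I$ satisfying $\psi$ followed by $n$ terms satisfying $\neg\psi$.

\begin{lemma}\label{lem:patterns}
\begin{enumerate}
\item Let $(I_\alpha)_{\alpha<\lambda}$ be mutually indiscernible over $A$, let $\phi_\alpha\in L(A)$ and let $c\models p$. If $\phi_\alpha(c;y_\alpha)$ drops on $I_\alpha$ for each $\alpha$, then $(\phi_\alpha)_{\alpha<\lambda}$ is a pattern in $p$. In particular, if $\opD(p)\geq\mu$, then $p$ has a pattern of length $\mu$.
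\item Every pattern extends to a maximal one.
\item Every pattern is witnessed by an indiscernible grid.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Fix $n$ terms in each of finitely many of the sequences, and choose a cut in each of these finite subsequences. By mutual indiscernibility, some conjugate of $c$ over $A$ satisfies the corresponding $\phi_\alpha$ exactly to the left of each cut. Now apply compactness. For the last assertion, note that if $\psi$ and $\neg\psi$ both hold infinitely often on $I$, then one of them drops on $I$.

(2) By compactness, a list is a pattern as soon as its finite sublists are. No formula occurs infinitely often in a pattern, since the corresponding tuples $b_{\alpha,0}$ would be shattered. So patterns have bounded length, and we can keep appending formulas until we reach a maximal one.

(3) We use compactness again. A finite part of the requirements mentions a finite set $G\subseteq\Q^\lambda$ and a finite set $\Delta$ of formulas. Group together the coordinates that induce the same quasi-order on $G$. There are finitely many groups, say $k$, and we identify $\omega^k$ with the set of points of $\omega^\lambda$ that are constant on each group. Take any witness to the pattern, and apply Fact \ref{fact:ramsey} once for each relevant shape. We get $H=H_1\times\cdots\times H_k\subseteq\omega^k$, with $|H_i|=|G|$, on which the truth values of the formulas in $\Delta$ depend only on shapes. The set $H$ contains a copy of $G$ of the same shape. This copy, together with tuples $b_{\alpha,t}$ in the appropriate positions, satisfies the given requirements.
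\end{proof}

\section{Partial orders on a grid}

For a grid of dimension one, the next statement is Shelah's theorem. In higher dimension, the point is that $a_g\prec a_h$ is required to hold however $g$ and $h$ compare in the other coordinates.

\begin{prop}\label{prop:grid}
Let $(a_g:g\in\Q^\lambda)$ be an indiscernible grid and let $\alpha<\lambda$. Assume that some formula $\phi(x;b_0)$, with $\phi\in L$, is false of $a_g$ when $g(\alpha)<0$ and true when $g(\alpha)>0$. Then there is a strict partial order $\prec$, definable with parameters, such that $a_g\prec a_h$ whenever $g(\alpha)<h(\alpha)$.
\end{prop}

\begin{proof}
Say that $b$ \emph{crosses} a box $D$ if there are thresholds $s<t$ in $D_\alpha$ such that, for $g\in D$, the formula $\phi(a_g;b)$ is false when $g(\alpha)<s$ and true when $g(\alpha)>t$. Consider the pairs $(D,Y)$ such that:

$\bullet$ $D$ is a box, indiscernible over some set $C$;

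$\bullet$ $Y$ is a $C$-definable set, and some element of $Y$ crosses $D$.

\noindent
There is such a pair, since $b_0$ crosses $\Q^\lambda$. Say that $Y$ \emph{shatters} $S\subseteq D$ if every subset of $S$ has the form $\{g\in S:{}\models\phi(a_g;b)\}$ with $b\in Y$. By NIP there is a largest size $v(D,Y)<\omega$ of such an $S$. Choose a pair for which $v(D,Y)$ is least. After applying an automorphism, we may assume that $D=\Q^\lambda$.

We write points as $(t,u)$, where $t$ is the coordinate $\alpha$ and $u$ lists the others, and we write $\bar r$ for the list with constant value $r$. Let $P$ be the box $\Q\times(0,\infty)^{\lambda\setminus\{\alpha\}}$ and $N$ the box $\Q\times(-\infty,0)^{\lambda\setminus\{\alpha\}}$.

\medskip\noindent
\underline{Step 1}: If $b\in Y$ crosses $P$, and $g,h\in N$ satisfy $g(\alpha)<h(\alpha)$, then $\phi(a_g;b)$ implies $\phi(a_h;b)$.

\smallskip
Suppose instead that $\phi(a_g;b)\wedge\neg\phi(a_h;b)$ holds. Choose rationals $g(\alpha)<s_0<s_1<\cdots<h(\alpha)$ and consider the boxes
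\[(s_i,s_{i+1})\times(i+1,i+2)^{\lambda\setminus\{\alpha\}},\qquad i<\omega.\]
Picking one point in each of them always gives an indiscernible sequence. So by NIP, $\phi(x;b)$ has a constant truth value on one of these boxes, say on $(s,t)\times W$.

Assume first that this value is false. Then $b$ crosses $D'=(s,\infty)\times W$. As $b$ crosses $P$, there is $g'=(r,\bar 1)$ with $r<s$ and $\neg\phi(a_{g'};b)$. Both $g$ and $g'$ lie strictly below $D'$ in every coordinate. Hence $D'$ is indiscernible over $Ca_ga_{g'}$, and
\begin{equation}\label{eq:twins}
a_g\text{ and }a_{g'}\text{ have the same type over }C\cup\{a_f:f\in D'\}.
\end{equation}
Let $Y'=\{y\in Y:\phi(a_g;y)\wedge\neg\phi(a_{g'};y)\}$. It contains $b$, so $(D',Y')$ is one of our pairs. Suppose that $Y'$ shatters $S\subseteq D'$. Each subset of $S$ is then cut out by an element of $Y$ satisfying $\phi(a_g;y)\wedge\neg\phi(a_{g'};y)$. By \eqref{eq:twins}, it is also cut out by an element of $Y$ satisfying $\neg\phi(a_g;y)$. So $Y$ shatters $S\cup\{g\}$. This gives $v(D',Y')<v(D,Y)$, contradicting minimality.

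If the value is true, then $b$ crosses $D'=(-\infty,t)\times W$. Take $h'=(r,\bar 1)$ with $r>t$ and $\phi(a_{h'};b)$. Both $h$ and $h'$ lie above $D'$ in the coordinate $\alpha$ and below it in the others. The same argument applies to $Y'=\{y\in Y:\neg\phi(a_h;y)\wedge\phi(a_{h'};y)\}$.

\medskip\noindent
\underline{Step 2}: Definition of $\prec$.

\smallskip
Let $Y^*$ be the set of $y\in Y$ satisfying the conditions
\[\neg\phi(a_f;y)\quad(f\in P,\ f(\alpha)<-1),\qquad\qquad\phi(a_f;y)\quad(f\in P,\ f(\alpha)>1).\]
All its elements cross $P$. For a set $Z$, write $\phi(a;Z)=\{y\in Z:{}\models\phi(a;y)\}$. Put $g_0=(-\frac12,\overline{-2})$, $m_0=(0,\overline{-1})$ and $h_0=(\frac12,\overline{-2})$. By Step 1 and compactness, finitely many of the conditions above define a set $Z$, with $Y^*\subseteq Z\subseteq Y$, such that
\[\phi(a_{g_0};Z)\subseteq\phi(a_{m_0};Z)\subseteq\phi(a_{h_0};Z).\]
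Define $x\prec x'$ by $\phi(x;Z)\subsetneq\phi(x';Z)$.

Let $g,h$ belong to the box $E=(-1,1)\times(-\infty,-1)^{\lambda\setminus\{\alpha\}}$, with $g(\alpha)<h(\alpha)$. Take $m=(r,\overline{-1})$ with $g(\alpha)<r<h(\alpha)$. Then $(g,m)$ has the shape of $(g_0,m_0)$, and $(m,h)$ has the shape of $(m_0,h_0)$. All these points lie in the box $(-1,1)\times(-\infty,0)^{\lambda\setminus\{\alpha\}}$, which is indiscernible over the parameters of $Z$. Therefore
\[\phi(a_g;Z)\subseteq\phi(a_m;Z)\subseteq\phi(a_h;Z).\]
Some element of $Y$ crosses $\Q^\lambda$, and by indiscernibility over $C$ we can move its two thresholds strictly between $g(\alpha)$ and $h(\alpha)$. The resulting element lies in $Y^*$, hence in $\phi(a_h;Z)\setminus\phi(a_g;Z)$. So $a_g\prec a_h$.

Thus $\prec$ has the required property on $E$. Its image under an automorphism carrying $E$ onto the whole grid has it everywhere.
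\end{proof}

\section{Constructing linear orders}

In this section, sequences are indexed by $\Q$ or by an open interval of $\Q$, which we identify with $\Q$ when comparing types.

\begin{definition}
A \emph{frame} of length $\mu$ is a tuple $(\pi,(\phi_\alpha,K_\alpha)_{\alpha<\mu};B)$ such that:

$\bullet$ $\pi(x)$ is a partial type over $B$, and each $\phi_\alpha(x;y_\alpha)$ is an $L$-formula;

$\bullet$ the sequences $K_\alpha=(b_{\alpha,t})_t$ are mutually indiscernible over $B$;

$\bullet$ some $a\models\pi$ \emph{cuts each $K_\alpha$ at $0$}: the formula $\phi_\alpha(a;b_{\alpha,t})$ is true for $t<0$ and false for $t>0$.

\smallskip\noindent
For $c,c'\models\pi$, we write $c<_\alpha c'$ if there is $K\equiv_BK_\alpha$ such that $\neg\phi_\alpha(c;b)\wedge\phi_\alpha(c';b)$ holds for all $b\in K$. Such a $K$ is a \emph{witness}. The frame is \emph{linear} if every $<_\alpha$ is asymmetric.
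\end{definition}

\begin{lemma}\label{lem:frame}
The following hold in any frame.
\begin{enumerate}
\item Each $<_\alpha$ is type-definable over $B$ and cotransitive.
\item There are $c_g\models\pi$, for $g\in\Q^\mu$, such that $c_g<_\alpha c_h$ whenever $g(\alpha)<h(\alpha)$.
\item Let $F\subseteq\mu$, and for $\alpha\in F$ let $K'_\alpha$ witness $c_\alpha<_\alpha c'_\alpha$. If $(K'_\alpha)_{\alpha\in F}\equiv_B(K_\alpha)_{\alpha\in F}$, then some $c\models\pi$ satisfies $c_\alpha<_\alpha c<_\alpha c'_\alpha$ for all $\alpha\in F$. In particular, each $<_\alpha$ is dense.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The relation is a projection of a type-definable set. Let $K$ witness $c<_\alpha c'$ and let $d\models\pi$. The formula $\phi_\alpha(d;y_\alpha)$ has a constant truth value on an infinite subsequence of $K$, so by compactness we may assume that it is constant on $K$. Then $K$ witnesses $c<_\alpha d$ or $d<_\alpha c'$.

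(2) By mutual indiscernibility, $a$ has a conjugate $c_g$ over $B$ which cuts each $K_\alpha$ at $g(\alpha)$. The part of $K_\alpha$ between $g(\alpha)$ and $h(\alpha)$ is a witness.

(3) Take a conjugate $c$ of $a$ over $B$ which cuts each $K'_\alpha$ at $0$. The two halves of $K'_\alpha$ are the required witnesses.
\end{proof}

So in a linear frame, each $<_\alpha$ is the strict part of a dense linear quasi-order $\leq_\alpha$ on the realizations of $\pi$. This quasi-order has infinite chains and is $\bigvee$-definable over $B$. It remains to find linear frames.

\begin{prop}\label{prop:linear}
If $p$ has a pattern of length $\mu$, then there is a linear frame of length $\mu$ with $\pi\supseteq p$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:patterns}, the pattern extends to a maximal one $(\phi_\alpha)_{\alpha<\lambda}$, witnessed by an indiscernible grid $(a_g)$ and tuples $b_{\alpha,t}$. We build a linear frame of length $\lambda$; the extra sequences can then be discarded. For each $\alpha$, let $\prec_\alpha$ be given by Proposition \ref{prop:grid}. Let $A$ contain the parameters of $p$ and of all the $\prec_\alpha$.

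Let $k_{\alpha,t}$ be the element of the grid all of whose coordinates equal $t$, and let $I_\alpha=(b_{\alpha,t},k_{\alpha,t})_{t\in\Q}$. For every $g\in\Q^\lambda$, the following conditions on $x$, for all $\alpha<\lambda$, are satisfied by a realization of $p$, namely $a_g$:
\begin{equation}\label{eq:cut}
\begin{aligned}
\phi_\alpha(x;b_{\alpha,t})\ &\wedge\ k_{\alpha,t}\prec_\alpha x&&\text{for }t<g(\alpha),\\
\neg\phi_\alpha(x;b_{\alpha,t})\ &\wedge\ x\prec_\alpha k_{\alpha,t}&&\text{for }t>g(\alpha).
\end{aligned}
\end{equation}
The consistency of \eqref{eq:cut} with $p$, for all $g$, is preserved by extraction over $A$. So we may forget the grid and assume that the $I_\alpha$ are mutually indiscernible over $A$. Let $a\models p$ satisfy \eqref{eq:cut} for $g$ constantly $0$, and set
\[B=A\cup\{b_{\alpha,t},k_{\alpha,t}:\alpha<\lambda,\ |t|\geq1\},\qquad\pi=\tp(a/B),\qquad K_\alpha=(b_{\alpha,t})_{|t|<1}.\]
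This is a frame. Since $\prec_\alpha$ is asymmetric, the following claim finishes the proof.

\medskip\noindent
\underline{Claim}: If $c,c'\models\pi$ and $c<_\alpha c'$, then $c\prec_\alpha c'$.

\smallskip\noindent
\emph{Proof}: Applying an automorphism over $B$, we may assume that the witness is $K_\alpha$ itself. Both $c$ and $c'$ satisfy the conditions \eqref{eq:cut} for $g=0$ and $|t|\geq1$. In particular, $\phi_\beta(c;y_\beta)$ and $\phi_\beta(c';y_\beta)$ drop on $I_\beta$ for every $\beta$.

Split $I_\alpha$ at $\frac12$. The two pieces and the sequences $I_\beta$, $\beta\neq\alpha$, are mutually indiscernible over $A$. The formula $\phi_\alpha(c';y_\alpha)$ drops on the right piece, being true on $(\frac12,1)$ and false from $1$ on. By Lemma \ref{lem:patterns}(1) and the maximality of the pattern, the formula $z\prec_\alpha c'$ cannot drop on the left piece. As $k_{\alpha,t}\prec_\alpha c'$ holds for $t\leq-1$, it must hold for all but finitely many $t\in(-\frac12,\frac12)$.

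Now split $I_\alpha$ at $-\frac12$ instead. The formula $\phi_\alpha(c;y_\alpha)$ drops on the left piece, so $\neg(c\prec_\alpha z)$ cannot drop on the right one. As $c\prec_\alpha k_{\alpha,t}$ holds for $t\geq1$, it must hold for all but finitely many $t\in(-\frac12,\frac12)$.

Hence $c\prec_\alpha k_{\alpha,t}\prec_\alpha c'$ for some $t$.
\end{proof}

\begin{lemma}\label{lem:finite}
Let $(\pi,(\phi_\alpha,K_\alpha)_{\alpha<n};B)$ be a linear frame of finite length. There are a finite $B_0\subseteq B$ and a formula $\theta(x)$ over $B_0$ such that $(\theta,(\phi_\alpha,K_\alpha)_{\alpha<n};B_0)$ is a linear frame.
\end{lemma}

\begin{proof}
Asymmetry of $<_\alpha$ says that a certain set of formulas over $B$ is inconsistent. Its variables stand for two realizations $c,c'$ of $\pi$ and for witnesses to $c<_\alpha c'$ and $c'<_\alpha c$. Choose a finite inconsistent subset for each $\alpha<n$. Let $B_0$ contain the parameters that occur in them, and let $\theta$ be the conjunction of the formulas of $\pi$ that occur in them.
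\end{proof}

Simon's main theorem and its $\omega$-categorical form now follow.

\begin{thm}\label{th:finite}
If $T$ is NIP and unstable, then over some finite set there are a formula $\theta(x)$ and a $\bigvee$-definable dense linear quasi-order on $\theta(x)$ which has an infinite chain.
\end{thm}

\begin{proof}
By compactness, a formula $\phi(x;y)$ with the order property is a pattern of length $1$ in $x=x$. Apply Proposition \ref{prop:linear}, Lemma \ref{lem:finite} and Lemma \ref{lem:frame}.
\end{proof}

\begin{thm}\label{th:omega}
Let $T$ be NIP and $\omega$-categorical, with $\opD(x=x)\geq n>0$. Over some finite set there are a definable set $X$ and $n$ definable linear quasi-orders on $X$ such that every finite set with $n$ linear orders embeds in the resulting structure. In particular, an unstable $\omega$-categorical NIP theory interprets an infinite linear order.
\end{thm}

\begin{proof}
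Lemma \ref{lem:patterns}(1), Proposition \ref{prop:linear} and Lemma \ref{lem:finite} give a linear frame of length $n$ on a formula $\theta$ over a finite set. Let $X$ be the set defined by $\theta$. The relations $\leq_\alpha$ are invariant over a finite set, so they are definable over it by $\omega$-categoricity. Given a finite set with $n$ linear orders, send each element to the tuple $c_g$ of Lemma \ref{lem:frame}(2), where $g(\alpha)$ is the rank of that element in the order numbered $\alpha$. This is an embedding. The last assertion follows in the same way from Theorem \ref{th:finite}, by passing to the quotient.
\end{proof}

\subsection{Independence}

To apply Lemma \ref{lem:frame}(3) to several orders at once, we need witnesses that were found separately to have the right joint type. This can be arranged by enlarging the base.

\begin{lemma}\label{lem:merge}
Let $(I_\alpha)_{\alpha<\mu}$ be mutually indiscernible over $A$. There is $B\supseteq A$ over which they are still mutually indiscernible, and which has the following property. If $(I'_\alpha)_{\alpha<\mu}$ are mutually indiscernible over $B$ and $I'_\alpha\equiv_BI_\alpha$ for each $\alpha$, then $(I'_\alpha)_{\alpha<\mu}\equiv_B(I_\alpha)_{\alpha<\mu}$.
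\end{lemma}

\begin{proof}
Call a set $C\supseteq A$ \emph{free} if the $I_\alpha$ are mutually indiscernible over it. Fix a free $C$, an index $\alpha$, a finite increasing tuple $d$ from $I_\alpha$, a finite tuple $e$ from the other sequences, and $\psi\in L(C)$ with $\models\psi(d;e)$. We first find a free $C'\supseteq C$ such that:
\begin{itemize}
\item[$(\dagger)$] for every $d'\equiv_{C'}d$, there is a tuple $e'$ from the sequences $I_\beta$, of the same shape as $e$, with $\models\psi(d';e')$.
\end{itemize}
Consider the finite sequences $E=d_1+\cdots+d_{2n}$, made of blocks $d_i$ of the same length as $d$, such that:

$\bullet$ $CE$ is free;

$\bullet$ $E+I_\alpha$ is indiscernible over $C$;

$\bullet$ $\psi(d_i;e)$ holds if and only if $i$ is even.

\noindent
The empty sequence is one of them, and NIP bounds $n$. Take $E$ with $n$ maximal. Choose $J$ such that $I_\alpha+J$ and the $I_\beta$, $\beta\neq\alpha$, are mutually indiscernible over $CE$. Then $C'=CEJ$ is free.

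Suppose that $d'$ violates $(\dagger)$. Let $d''$ be an increasing block from $J$ of the same length as $d$, and let $J'$ be the part of $J$ after $d''$. Since $d'\equiv_{CEJ}d$, the sequence $E+d'+d''+J'$ is indiscernible over $C$. Moreover, $\neg\psi(d';e')\wedge\psi(d'';e')$ holds for all $e'$ of the same shape as $e$. Replace $I_\alpha$ by $J'$ in the family, and extract over $CEd'd''$. These two properties pass to the extracted family, which has the same type over $CE$ as the original one. An automorphism over $CE$ taking it back to the original family sends $E+d'+d''$ to a sequence that contradicts the maximality of $n$. This proves $(\dagger)$.

Property $(\dagger)$ persists when $C'$ grows, and the union of a chain of free sets is free. So we can treat all $(\alpha,d,e,\psi)$ over a given free set one after another, and then repeat this $\omega$ times. We obtain a free $B$ such that $(\dagger)$ holds with $C'=B$ for all $(\alpha,d,e,\psi)$ over $B$.

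Now let $(I'_\alpha)$ be as in the statement. We show by induction on the size of a finite $F\subseteq\mu$ that $(I'_\beta)_{\beta\in F}\equiv_B(I_\beta)_{\beta\in F}$. To add an index $\alpha$ to $F$, we may assume that $I'_\beta=I_\beta$ for $\beta\in F$. Suppose $\models\psi(d;e)$, where $\psi\in L(B)$, $d$ is from $I_\alpha$ and $e$ is from $(I_\beta)_{\beta\in F}$. Let $d'$ be the tuple of $I'_\alpha$ corresponding to $d$. By $(\dagger)$, we have $\models\psi(d';e')$ for some $e'$ of the same shape as $e$. Since the $I'_\beta$ are mutually indiscernible over $B$, we get $\models\psi(d';e)$.
\end{proof}

\begin{thm}\label{th:main}
Let $T$ be NIP and let $p$ be a type with $\opD(p)\geq\mu$. There are a set $B$, a complete type $q\supseteq p$ over $B$, and linear quasi-orders $\leq_\alpha$, $\alpha<\mu$, on the realizations of $q$ such that:

$\bullet$ each $\leq_\alpha$ is $\bigvee$-definable over $B$ and has infinite chains;

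$\bullet$ the orders are dense and independent: given realizations $c_\alpha<_\alpha c'_\alpha$ of $q$ for $\alpha<\mu$, some $c\models q$ satisfies $c_\alpha<_\alpha c<_\alpha c'_\alpha$ for all $\alpha<\mu$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:patterns}(1) and Proposition \ref{prop:linear}, there is a linear frame $(\pi,(\phi_\alpha,K_\alpha)_{\alpha<\mu};A)$ with $\pi\supseteq p$. Let $a\models\pi$ cut each $K_\alpha$ at $0$. Let $B\supseteq A$ be given by Lemma \ref{lem:merge} for the sequences $K_\alpha$, and let $q=\tp(a/B)$. Then $(q,(\phi_\alpha,K_\alpha)_{\alpha<\mu};B)$ is a frame. It is linear, because enlarging the base and the type only shrinks the relations $<_\alpha$. The first point now follows from Lemma \ref{lem:frame}.

For the second, let $K'_\alpha$ witness $c_\alpha<_\alpha c'_\alpha$. Extracting over $B$ together with all the $c_\alpha$ and $c'_\alpha$, we may assume that these witnesses are mutually indiscernible over $B$. By the choice of $B$, we have $(K'_\alpha)_{\alpha<\mu}\equiv_B(K_\alpha)_{\alpha<\mu}$, and Lemma \ref{lem:frame}(3) provides $c$.
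\end{proof}

\end{document}
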